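\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title{Functorial semi-terminal modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sc}{\operatorname{sc}}
\newcommand{\St}{\operatorname{st}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
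\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
We prove that every demi-normal pair of characteristic zero, quasi-projective or not, has a projective semi-terminal modification which is an isomorphism over the semi-terminal locus and commutes with regular morphisms. We also determine the dimensions in which every quasi-projective complex pair has a semi-terminal modification with $\Q$-factorial normalization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The minimal semi-resolution of a demi-normal surface \cite[\S 4]{KSB} has three basic properties. It exists without any global hypothesis, it changes nothing over the semi-smooth locus, and it is compatible with automorphisms and \'etale localization. In higher dimensions, Fujita \cite{Fu} introduced \emph{semi-terminal} singularities. He proved that a complex demi-normal pair $(X,\Delta)$ with rational boundary has a unique semi-canonical modification, and that it has a projective semi-terminal modification if $X$ is quasi-projective. The normal case is due to \cite{BCHM}.

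Fujita's semi-terminal modification is the output of a minimal model program (MMP) that starts from a chosen semi-resolution. This construction does not provide the three properties above. For the second, the difficulty is that a non-normal semi-terminal pair of dimension at least two has infinitely many exceptional divisors of discrepancy zero. If the semi-resolution extracts one of them, the MMP does not contract it; compare \cite[Remark 1.3]{Fu}.

The non-normal MMP has since been developed by Ambro and Koll\'ar \cite{AK}. Hashizume \cite{Ha} used it to construct crepant semi-dlt models with semi-terminal underlying variety, for quasi-projective slc pairs whose components are normal in codimension one. Landi \cite{La} recently extended that theorem to analytic pairs which are projective over a neighborhood of a suitable Stein compact set. These models are also obtained by running an MMP.

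In this article we obtain all three properties in every dimension. The terminology is recalled in Section \ref{prelim}.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a separated Noetherian excellent $\Q$-scheme with a dualizing complex, and let $(X,\Delta)$ be a demi-normal pair. The boundary $\Delta$ may have real coefficients, and $K_X+\Delta$ need not be $\R$-Cartier.
\begin{enumerate}
\item\label{main1} The pair $(X,\Delta)$ has a unique semi-canonical modification $X^{\Sc}\to X$.
\item\label{main2} It has a distinguished projective semi-terminal modification $X^{\St}\to X$. This factors through a crepant morphism $X^{\St}\to X^{\Sc}$, and it is an isomorphism over the largest open set on which $(X,\Delta)$ is semi-terminal.
\item\label{main3} If $h\colon X'\to X$ is a regular morphism of such schemes, then the modifications attached to $(X',h^*\Delta)$ are $X^{\Sc}\times_XX'$ and $X^{\St}\times_XX'$.
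\end{enumerate}
\end{thm}

Regular morphisms include smooth morphisms, localizations, completions and extensions of the ground field. For a complex surface with $\Delta=0$, the modification $X^{\St}$ is the minimal semi-resolution (Proposition \ref{surface}).

\begin{corollary}\label{cor}
\begin{enumerate}
\item Every action of an algebraic group on a demi-normal pair of finite type over a field of characteristic zero lifts to $X^{\St}$.
\item Theorem \ref{main} holds, with $h$ smooth, for algebraic spaces and algebraic stacks locally of finite type over a field of characteristic zero, and for complex analytic spaces. Here the modifications are proper, and they are projective over every quasi-compact $($in the analytic case, relatively compact$)$ open subset.
\end{enumerate}
\end{corollary}

\begin{thm}\label{charp}
Theorem \ref{main} holds, with $h$ \'etale, for three-dimensional demi-normal varieties over an algebraically closed field of characteristic $p>5$.
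\end{thm}

Terminal modifications of a normal quasi-projective variety have two further properties: they can be taken $\Q$-factorial, and any two are isomorphic in codimension one. The first extends only in part.

\begin{thm}\label{qfact}
\begin{enumerate}
\item\label{qfact1} Let $(X,\Delta)$ be a quasi-projective demi-normal pair over $\C$. Assume that $\dim X\leq 3$, or that every irreducible component of $X$ is normal in codimension one. Then $(X,\Delta)$ has a projective semi-terminal modification with $\Q$-factorial normalization.
\item\label{qfact2} For $n\geq 4$, the demi-normal hypersurface
\[
\bigl(x_0^2=x_1^2(x_2^2+x_3x_4)\bigr)\subset\A^{n+1}_{\C}
\]
has no semi-terminal modification with $\Q$-factorial normalization.
\end{enumerate}
\end{thm}

\begin{remark}
The second property cannot be recovered by asking for as few exceptional divisors as possible. Already for threefolds, there may be no smallest set of exceptional divisors, even among the semi-terminal modifications that preserve the semi-terminal locus. When there is one, a functorial modification may be unable to attain it. See Example \ref{nomin}.
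\end{remark}

We outline the proof of Theorem \ref{main}. It uses neither semi-resolutions nor an MMP on reducible schemes. Following \cite{OX} and \cite[\S 3]{Fu}, we modify the normalization in a way that is unique, so that the gluing involution lifts. The new ingredient is to let the modification depend on an ideal $\fa\subset\sO_X$, taken with an infinitesimal exponent. One may view this as a canonical modification of a generalized pair in the sense of \cite{BZ}. The main point is that the induced modification of the conductor depends only on the restriction of $\fa$ (Proposition \ref{restrict}). We apply this repeatedly, each time to the ideal of the non-semi-terminal locus, and prove termination by counting two kinds of crepant divisors. The idea of reaching terminal singularities by successive crepant blow-ups goes back to Reid \cite{Re}.

Except in Sections \ref{stacks} and \ref{pos}, a \emph{scheme} is a separated Noetherian excellent $\Q$-scheme with a dualizing complex. Canonical divisors on a scheme proper over $X$ are defined by the dualizing complex induced from $X$. Another choice on $X$ changes them by a line bundle from $X$, which does not matter here, and in this sense they commute with regular base change. A morphism is \emph{projective} if it is proper and has a relatively ample line bundle. The $\R$-Cartier divisors supported on a given divisor form a rational subspace, in which relative ampleness is an open condition. Hence relative ampleness of an $\R$-Cartier divisor can be checked locally on the base, or after a finite surjective pull-back. We write $\nu\colon\bar X\to X$ for the normalization, and use \cite{KM,Ko} as general references.

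\section{Preliminaries}\label{prelim}

The following definitions are those of \cite[\S 2]{Fu}, with real coefficients allowed.

\begin{definition}
\begin{enumerate}
\item A reduced scheme $X$ is \emph{demi-normal} if it is $S_2$ and each point of codimension one is regular or a node \cite[\S 5.1]{Ko}. The conductor defines reduced divisors $D_X\subset X$ and $D_{\bar X}\subset\bar X$. Exchanging the branches at the nodes defines an involution $\iota$, over $X$, of the normalization of $D_{\bar X}$.
\item A \emph{demi-normal pair} $(X,\Delta)$ consists of such an $X$ and an $\R$-divisor $\Delta$ with coefficients in $[0,1]$ and no component in $D_X$. We put $B_{\bar X}:=D_{\bar X}+\nu^{-1}_*\Delta$. If $X$ is normal, we speak of a \emph{normal pair}.
\item A \emph{modification} of $X$ is a proper birational morphism $Y\to X$, with $Y$ demi-normal, which is an isomorphism over the codimension one points of $X$ and at the generic points of $D_Y$. The strict transform on $Y$ of a divisor $\Gamma$ is written $\Gamma_Y$.
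\end{enumerate}
\end{definition}

\begin{definition}
\begin{enumerate}
\item A normal pair $(Y,B)$ is \emph{canonical} if $K_Y+B$ is $\R$-Cartier and $a(E,Y,B)\geq 0$ for all exceptional divisors $E$ over $Y$. An exceptional $E$ with $a(E,Y,B)=0$ is a \emph{crepant divisor}, and its center is a \emph{crepant center}. We call a crepant center \emph{bad} unless it is a prime divisor of $\lfloor B\rfloor$, that is, unless it lies in $\lfloor B\rfloor$ and has codimension two in $Y$. Let $Z(Y,B)$ be the union of the bad centers.
\item A demi-normal pair $(X,\Delta)$ is \emph{semi-canonical} if $K_X+\Delta$ is $\R$-Cartier and $(\bar X,B_{\bar X})$ is canonical. It is \emph{semi-terminal} if moreover $Z(\bar X,B_{\bar X})=\emptyset$.
\item A modification $Y\to X$ is a \emph{semi-canonical} (resp.\ \emph{semi-terminal}) \emph{modification} of $(X,\Delta)$ if $(Y,\Delta_Y)$ is semi-canonical (resp.\ semi-terminal) and $K_Y+\Delta_Y$ is ample (resp.\ nef) over $X$.
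\end{enumerate}
\end{definition}

A \emph{resolution} of a normal pair $(Y,B)$ will mean a projective modification $W\to Y$ such that $W$ and $\Supp B_W$ are regular. In particular, the components of $B_W$ are disjoint. Resolutions exist by \cite{Te1,Te2}. They may be chosen to dominate finitely many given modifications, to make a given ideal invertible, and to have simple normal crossings between $B_W$ and the exceptional locus.

We need the following special cases of known theorems. The bigness assumptions in the sources hold automatically for a birational morphism.

\begin{thm}\label{inputs}
Let $g\colon W\to X$ be a projective birational morphism of integral schemes, with $W$ regular.
\begin{enumerate}
\item\label{van} \cite[Theorem A]{Mu} Let $\Theta\geq 0$ be a simple normal crossing $\Q$-divisor with $\lfloor\Theta\rfloor=0$. If $N$ is a Cartier divisor and $N-K_W-\Theta$ is $g$-nef, then $R^1g_*\sO_W(N)=0$.
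\item\label{fg} \cite[Theorem B]{LM} Let $X$ be affine. For $0\leq j\leq l$, let $\Theta_j$ and $A_j$ be $\Q$-divisors such that $(W,\Theta_j)$ is klt and $A_j$ is $g$-nef. Then
\[
\bigoplus_{m\in\Z_{\geq 0}^{l+1}}H^0\Bigl(W,\Bigl\lfloor\sum_jm_j(K_W+\Theta_j+A_j)\Bigr\rfloor\Bigr)
\]
is a finitely generated $H^0(X,\sO_X)$-algebra.
\end{enumerate}
\end{thm}

\begin{lemma}[{cf.\ \cite[Remark 2.4]{Fu}}]\label{centers}
Let $(Y,B)$ be a normal pair with $K_Y+B$ $\R$-Cartier, and put $S:=\lfloor B\rfloor$. Let $g\colon W\to Y$ be a resolution, and put $R:=K_W+B_W-g^*(K_Y+B)$. Then $(Y,B)$ is canonical if and only if $R\geq 0$. In that case the following hold.
\begin{enumerate}
\item\label{c1} The crepant centers are the sets $g(P)$, where $P\not\subset\Supp R$ is a $g$-exceptional prime divisor or a prime divisor of $S_W$. Every crepant divisor $E$ satisfies $\ord_ER=0$.
\item\label{c2} Only finitely many crepant divisors have center not contained in $S$. The set $Z(Y,B)$ is closed, has codimension at least two, and contains no prime divisor of $S$.
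\item\label{c3} At each codimension one point of $S$, both $Y$ and $S$ are regular and $B=S$. The scheme $S$ is normal, and $(K_Y+B)|_S=K_S$.
\item\label{c4} The pair $(S,0)$ is canonical. Its crepant centers, and all prime divisors of $S$, are crepant centers of $(Y,B)$. In particular, $S$ is terminal if $Z(Y,B)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a(E,Y,B)=a(E,W,B_W)+\ord_ER$. Suppose that the center of $E$ on $W$ has codimension $c\geq 2$. At most one component of $B_W$ contains it. Let $b$ be the coefficient of that component, or $0$ if there is none. Then $a(E,W,B_W)\geq c-1-b\geq 0$. So this discrepancy vanishes only if the center is a prime divisor of $S_W$. Conversely, blowing up such a prime divisor gives discrepancy zero. This proves the first assertion and \eqref{c1}.

A crepant divisor with center not in $S$ is therefore a divisor on $W$. All but finitely many prime divisors of $S_W$ map onto prime divisors of $S$, so there are only finitely many bad centers. This gives \eqref{c2}.

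For \eqref{c3}, first localize at a codimension one point of $S$ and take the minimal resolution of the resulting surface. The analogue of $R$ on it is effective, exceptional and relatively nef, so it is zero. As the canonical divisor is relatively nef, the strict transform of $B$ meets no exceptional curve. Hence there are no exceptional curves, and the surface is regular. Blowing up its closed point shows that $B$ has multiplicity at most one there. Thus $B=S$ and $S$ is regular.

To prove that $S$ is normal, we may assume that $B$ is rational. Indeed, the conditions that $K_Y+B$ be $\R$-Cartier and $R\geq 0$, with $\Supp B$ and $\lfloor B\rfloor$ fixed, are rational linear equations and inequalities in the coefficients. We may also assume that $B_W+R$ has simple normal crossing support. Since
\[
\lceil R\rceil-S_W=K_W+(B_W-S_W)+(\lceil R\rceil-R)-g^*(K_Y+B),
\]
Theorem \ref{inputs} \eqref{van} shows that $\sO_Y=g_*\sO_W(\lceil R\rceil)\to g_*\sO_{S_W}(\lceil R\rceil)$ is surjective. This map factors through $\sO_S\subset g_*\sO_{S_W}$. Hence $\sO_S=g_*\sO_{S_W}$, and $S$ is normal. The adjunction formula can now be checked in codimension one on $S$.

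Finally, $K_{S_W}=g^*K_S+R|_{S_W}$ with $R|_{S_W}\geq 0$, so $(S,0)$ is canonical. Its crepant divisors, and the strict transforms of the prime divisors of $S$, are prime divisors of $S_W$ not contained in $\Supp R$. Thus \eqref{c4} follows from \eqref{c1}.
\end{proof}

\begin{lemma}\label{basechange}
Let $(Y,B)$ be canonical and let $h\colon Y'\to Y$ be regular. Then $(Y',h^*B)$ is canonical and $Z(Y',h^*B)=h^{-1}Z(Y,B)$. Every crepant center of $(Y',h^*B)$ dominates a crepant center of $(Y,B)$ or a component of $S=\lfloor B\rfloor$.
\end{lemma}

\begin{proof}
The base change $g'\colon W'\to Y'$ of a resolution $g$ is a resolution, and its divisor $R'$ is the pull-back of $R$. So $(Y',h^*B)$ is canonical. Call the sets $P$ in Lemma \ref{centers} \eqref{c1} \emph{marked}. By flatness, the marked sets $P'\subset W'$ are of two kinds.

The first kind consists of the components of the preimage of a marked $P\subset W$. The corresponding sets $g'(P')$ are the components of $h^{-1}(g(P))$. Each of them dominates $g(P)$ and has the same codimension. Thus it is bad exactly when $g(P)$ is bad.

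The second kind consists of the prime divisors of $S_W\times_YY'$ that dominate a component of $S_W$. At the generic point of such a $P'$, the map $g'$ is an isomorphism. So $g'(P')$ is not bad, and it dominates a component of $S$.
\end{proof}

We use only an elementary case of Koll\'ar's gluing theory \cite[Chapter 5]{Ko}. We prove it in the generality required.

\begin{lemma}\label{glue}
Let $(X,\Delta)$ be a demi-normal pair and let $\bar Y\to\bar X$ be a projective modification. Assume that the strict transform $D$ of $D_{\bar X}$ is normal and that $\iota$ lifts to an involution of $D$.
\begin{enumerate}
\item\label{g1} There is a unique modification $Y\to X$ with normalization $\nu\colon\bar Y\to Y$. It is the pushout of $\bar Y\hookleftarrow D\to D/\iota$.
\item\label{g2} Let $G$ be an $\R$-Cartier divisor on $\bar Y$ with no component in $D$. If $G|_D$ is $\iota$-invariant, then $G$ is the pull-back of an $\R$-Cartier divisor on $Y$.
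\item\label{g3} If $(\bar Y,B_{\bar Y})$ is canonical, then $(Y,\Delta_Y)$ is semi-canonical.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is affine.

\eqref{g1} Every finite subset of $\bar Y$ lies in an affine open set. Hence $D/\iota$ exists, and so does the pushout $Y$ \cite[Th\'eor\`eme 5.4]{Fe}. The map $\nu\colon\bar Y\to Y$ is finite and surjective. Therefore $Y$ is of finite type over $X$ by the Artin--Tate lemma, and it is proper over $X$. There is an exact sequence
\[
0\to\sO_Y\to\nu_*\sO_{\bar Y}\to(\nu_*\sO_D)^-\to 0,
\]
whose last term is the anti-invariant summand. At a point of codimension at least two, the middle term has depth at least two and the last term has depth at least one. So $Y$ is $S_2$. It agrees with $X$ over the codimension one points of $X$, and it is normal away from $\nu(D)$. Thus $Y\to X$ is a modification.

If $Y_1$ is another modification with normalization $\bar Y$, then $D\to Y_1$ is $\iota$-invariant. We get a finite morphism $Y\to Y_1$ which is an isomorphism in codimension one. It is an isomorphism because $Y_1$ is $S_2$.

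\eqref{g2} The invariance condition is rational and linear, so we may assume that $G$ is Cartier. Fix $y\in Y$, and write $G=\dv(\phi)$ on the semilocal ring of $\bar Y$ over $y$. Then $\iota^*(\phi|_D)/(\phi|_D)$ is a unit on the corresponding semilocalization of $D$. A surjection of semilocal rings is surjective on units, so it lifts to a unit $u$. The function $u\phi^2$ has invariant restriction to $D$. It is therefore a unit at the nodes of $Y$, and it defines $2\nu_*G$ near $y$.

\eqref{g3} Choose a rational section of $\omega_X$ that generates it at the generic points and at the nodes. It defines a divisor $K_Y$. By Lemma \ref{centers} \eqref{c3}, the restriction of $\nu^*K_Y+\nu_*^{-1}\Delta_Y$ to $D$ is the divisor of the residue of this section. At a node, the residues on the two branches have sum zero \cite[Proposition 5.8]{Ko}. So this divisor is $\iota$-invariant, and \eqref{g2} applies.
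\end{proof}

\section{Semi-canonical modifications along an ideal}\label{ideal}

Let $(X,B)$ be a normal pair, and let $\fa\subset\sO_X$ be a coherent ideal that is nonzero on every component. On a modification $Y$ of $X$, put
\[
F_Y:=\sum_{P\subset Y}\ord_P(\fa)\,P,
\]
where $P$ runs over the prime divisors. If $mF_Y$ is Cartier, then
\begin{equation}\label{resid}
\fa^m\sO_Y=\fb\cdot\sO_Y(-mF_Y)
\end{equation}
for an ideal $\fb$ whose zero set $V(\fb)$ has codimension at least two. Thus $\ord_EF_Y\leq\ord_E\fa$ for every divisor $E$ over $Y$. Equality holds exactly when the center of $E$ is not contained in $V(\fb)$.

\begin{definition}\label{acan}
A projective modification $Y\to X$ is an \emph{$\fa$-canonical modification} of $(X,B)$ if the following hold.
\begin{itemize}
\item[(a)] The pair $(Y,B_Y)$ is canonical.
\item[(b)] The divisor $F_Y$ is $\Q$-Cartier, and $\ord_EF_Y=\ord_E\fa$ for every crepant divisor $E$ of $(Y,B_Y)$.
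\item[(c)] The divisor $K_Y+B_Y-tF_Y$ is ample over $X$ for all $0<t\ll 1$.
\end{itemize}
\end{definition}

For $\fa=\sO_X$ this is the usual canonical modification.

\begin{proposition}\label{unique}
There is at most one $\fa$-canonical modification of $(X,B)$.
\end{proposition}

\begin{proof}
Let $Y_1$ and $Y_2$ be two of them, and let $p_i\colon W\to Y_i$ be a common resolution. Put
\[
A_i:=p_i^*(K_{Y_i}+B_{Y_i}-tF_{Y_i}),\qquad N_i:=K_W+B_W-tF_W-A_i.
\]
The divisor $N_i$ is $p_i$-exceptional. Its coefficient along an exceptional prime divisor $E$ is
\[
a(E,Y_i,B_{Y_i})-t(\ord_E\fa-\ord_EF_{Y_i}).
\]
By (a) and (b), we have $N_i\geq 0$ for $0<t\ll 1$. Now $N_1-N_2=A_2-A_1$ is $p_1$-nef, and $(p_1)_*(N_2-N_1)\geq 0$. The negativity lemma gives $N_2\geq N_1$. By symmetry $A_1=A_2$. It follows from (c) that $p_1$ and $p_2$ contract the same curves, so $Y_1\simeq Y_2$ over $X$.
\end{proof}

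\begin{thm}\label{exist}
The $\fa$-canonical modification of $(X,B)$ exists, and it commutes with regular base change.
\end{thm}

\begin{proof}
By Proposition \ref{unique}, we may assume that $X$ is affine and integral. Write $B=\sum_{j=1}^lc_jB_j$ with $c_j>0$ and $\sum c_j=1$, where the $B_j$ are rational boundaries with the same support and the same integral part $S$ as $B$. On any modification $V$ of $X$, put
\[
L_{j,V}:=K_V+(B_j)_V\quad(1\leq j\leq l),\qquad L_{0,V}:=L_{1,V}-F_V,
\]
and put $L_V(\lambda):=\sum_{j=0}^l\lambda_jL_{j,V}$ for $\lambda\in\R_{\geq 0}^{l+1}$. These divisors are compatible with push-forward. For $\lambda(t):=(t,c_1-t,c_2,\dots,c_l)$ we have
\[
L_V(\lambda(t))=K_V+B_V-tF_V.
\]

\emph{Step 1.} Take a resolution $g\colon W\to X$ with $\fa\sO_W=\sO_W(-F_W)$. Then $-F_W$ is $g$-nef. Since $X$ is affine and $g$ is an isomorphism over the generic points of $S$, some section of $g_*\sO_W(S_W)$ generates it at those points (cf.\ \cite[Lemma 3.4]{Fu}). Thus $S_W\sim G$ for some $G\geq 0$ containing no component of $S_W$. The pairs $(W,(B_j)_W)$ are plt. Hence $(W,(B_j)_W+\delta(G-S_W))$ is klt for small rational $\delta>0$. By Theorem \ref{inputs} \eqref{fg}, the ring
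\[
\sR:=\bigoplus_{\lambda\in d\Z_{\geq 0}^{l+1}}H^0(W,L_W(\lambda))
\]
is finitely generated for sufficiently divisible $d$. It does not change if we pass to a higher resolution, because each $(W,(B_j)_W)$ is canonical.

\emph{Step 2.} We use the standard chamber argument (cf.\ \cite{HK}). For a nonzero rational $\lambda$, let $Y_\lambda$ be the $\Proj$ of the part of $\sR$ lying on the ray through $\lambda$. It is a normal projective modification of $X$. Choose nonzero homogeneous generators $s_i$ of $\sR$, of degrees $\mu_i\neq 0$. Then $Y_\lambda$ is covered by the spectra of the degree zero parts of the rings
\[
\sR\bigl[s_i^{-1}:i\in I\bigr],\qquad\text{where } \lambda\in\textstyle\sum_{i\in I}\R_{>0}\mu_i.
\]
These degree zero parts are subrings of the function field of $X$. So $Y_\lambda$ depends only on which sets $I$ occur. Consequently, finitely many rational hyperplanes cut $\R_{\geq 0}^{l+1}$ into relatively open convex cells, on whose rational points $Y_\lambda$ is constant. One cell $\sigma$ contains $\lambda(t)$ for all $0<t\ll 1$. Let $Y$ be the corresponding modification. After replacing $W$, we have a morphism $p\colon W\to Y$.

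\emph{Step 3.} For rational $\lambda\in\sigma$, write $L_W(\lambda)=p^*A+N$, where $A$ is ample and $mN$ is the fixed part of $|mL_W(\lambda)|$ for all sufficiently divisible $m$. For such $m$ and all $k\geq 1$,
\[
H^0(W,kmp^*A+mN)=H^0(Y,kmA).
\]
Hence $p_*\sO_W(mN)=\sO_Y$, and $N$ is $p$-exceptional. We conclude that
\[
L_Y(\lambda)\text{ is $\R$-Cartier and ample,}\qquad L_W(\lambda)\geq p^*L_Y(\lambda).
\]
By convexity, this holds for every $\lambda\in\sigma$. Taking $\lambda=\lambda(t)$ gives (c). Varying $t$ shows that $K_Y+B_Y$ is $\R$-Cartier and that $F_Y$ is $\Q$-Cartier. The inequality becomes
\[
K_W+B_W-p^*(K_Y+B_Y)\geq t(F_W-p^*F_Y)\geq 0.
\]
By Lemma \ref{centers}, the pair $(Y,B_Y)$ is canonical, and the left side has order zero along every crepant divisor $E$. Hence $\ord_EF_Y=\ord_EF_W=\ord_E\fa$. This proves (a) and (b).

\emph{Step 4.} Let $X'\to X$ be regular, and put $Y':=Y\times_XX'$. The pull-back of $V(\fb)$ in \eqref{resid} has codimension at least two, so $F_{Y'}$ is the pull-back of $F_Y$. By Lemma \ref{basechange}, the pair on $Y'$ is canonical and none of its crepant centers maps into $V(\fb)$. Thus $Y'$ satisfies (a), (b) and (c).
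\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition 3.6]{Fu}}]\label{restrict}
Let $Y$ be the $\fa$-canonical modification of $(X,B)$. Assume that $\fa$ vanishes on no component of $S=\lfloor B\rfloor$. Then $S_Y\to\bar S$ is the $\fa\sO_{\bar S}$-canonical modification of $(\bar S,0)$, and $F_Y|_{S_Y}=F_{S_Y}$.
\end{proposition}

\begin{proof}
By Lemma \ref{centers}, the scheme $S_Y$ is normal, the pair $(S_Y,0)$ is canonical, and $K_{S_Y}=(K_Y+B_Y)|_{S_Y}$. Restricting \eqref{resid} gives
\[
\fa^m\sO_{S_Y}=\fb\sO_{S_Y}\cdot\sO_{S_Y}(-mF_Y|_{S_Y}).
\]
The set $V(\fb)$ contains no crepant center of $(Y,B_Y)$. By Lemma \ref{centers} \eqref{c4}, it contains no prime divisor of $S_Y$, so $F_Y|_{S_Y}=F_{S_Y}$. For the same reason it contains no crepant center of $(S_Y,0)$, which gives (b). Condition (c) follows by restriction.
\end{proof}

\begin{thm}\label{semi}
Let $(X,\Delta)$ be a demi-normal pair, and let $\fa\subset\sO_X$ be a coherent ideal whose zero set has codimension at least two. There is a unique modification $f\colon X[\fa]\to X$ whose normalization is the $\fa\sO_{\bar X}$-canonical modification of $(\bar X,B_{\bar X})$. It has the following properties.
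\begin{enumerate}
\item\label{s1} The morphism $f$ is projective, and $(X[\fa],\Delta_{X[\fa]})$ is semi-canonical.
\item\label{s2} The formation of $X[\fa]$ commutes with regular base change.
\item\label{s3} If $(X,\Delta)$ is semi-canonical, then $f$ is crepant.
\item\label{s4} $X[\sO_X]$ is the unique semi-canonical modification of $(X,\Delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\bar Y$ be the $\fa\sO_{\bar X}$-canonical modification. The strict transform $D$ of $D_{\bar X}$ is a union of connected components of the normal scheme $\lfloor B_{\bar Y}\rfloor$. By Proposition \ref{restrict}, it is the $\fa\sO_T$-canonical modification of $(T,0)$, where $T$ is the normalization of $D_{\bar X}$.

The ideal $\fa\sO_T$ is $\iota$-invariant because it comes from $X$. By Proposition \ref{unique}, the involution $\iota$ lifts to $D$, and it preserves $F_D=F_{\bar Y}|_D$. Lemma \ref{glue} now gives $X[\fa]$. It also shows that $K_{\bar Y}+B_{\bar Y}$ and $F_{\bar Y}$ descend to $\R$-Cartier divisors. Together with (c), this proves \eqref{s1}.

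Demi-normality is preserved by regular base change, and normalizations and conductors commute with it. So \eqref{s2} follows from Theorem \ref{exist} and the uniqueness in Lemma \ref{glue}.

In \eqref{s3}, the difference between $K_{\bar Y}+B_{\bar Y}$ and the pull-back of $K_{\bar X}+B_{\bar X}$ is effective and exceptional. It is nef over $\bar X$ by (c), so it is zero by the negativity lemma.

Finally, $X[\sO_X]$ is a semi-canonical modification by \eqref{s1} and (c). The normalization of any semi-canonical modification satisfies Definition \ref{acan} for the unit ideal. This proves \eqref{s4}.
\end{proof}

\section{Functorial semi-terminal modifications}\label{st}

Theorem \ref{semi} \eqref{s4} is Theorem \ref{main} \eqref{main1}. We now prove the remaining assertions. Fix a demi-normal pair $(X,\Delta)$.

\subsection{Running the procedure}

Put $X_0:=X^{\Sc}$. Suppose that we have constructed a modification $X_i$ of $X$ such that $(X_i,\Delta_{X_i})$ is semi-canonical. Write
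\[
B_i:=B_{\bar X_i},\qquad S_i:=\lfloor B_i\rfloor,\qquad Z_i:=Z(\bar X_i,B_i).
\]
By Lemma \ref{centers} \eqref{c2}, the set $\nu(Z_i)$ is closed of codimension at least two. Its complement is the semi-terminal locus of $(X_i,\Delta_{X_i})$. Let $\fa_i$ be the radical ideal of $\nu(Z_i)$, and define
\[
X_{i+1}:=X_i[\fa_i].
\]
By Theorem \ref{semi}, the new pair is semi-canonical, and $X_{i+1}\to X_i$ is projective and crepant. If $Z_i=\emptyset$, then $X_{i+1}=X_i$.

\subsection{Termination of the procedure}

The pair $(\bar X_i,B_i)$ may have infinitely many crepant divisors with bad center, so we cannot simply count these. Instead, put
\begin{align*}
\alpha_i&:=\#\{\text{crepant divisors of }(S_i,0)\},\\
\beta_i&:=\#\{\text{crepant divisors of }(\bar X_i,B_i)\text{ with center not in }S_i\}.
\end{align*}
Both are finite, by Lemma \ref{centers} \eqref{c2} applied to $(S_i,0)$ and to $(\bar X_i,B_i)$.

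\begin{claim}\label{drop}
If $Z_i\neq\emptyset$, then $(\alpha_{i+1},\beta_{i+1})<(\alpha_i,\beta_i)$ in the lexicographic order.
\end{claim}

\begin{proof}
Let $\pi\colon\bar X_{i+1}\to\bar X_i$ be the induced morphism, and let $F:=F_{\bar X_{i+1}}$ be the divisor attached to $\fa_i$. It is effective and $\pi$-exceptional. Since $\pi$ is crepant, $-F$ is $\pi$-ample.

We first show that $F\neq 0$. Choose a crepant divisor $E$ of $(\bar X_i,B_i)$ with bad center. Then $E$ is either a divisor on $\bar X_{i+1}$ or a crepant divisor of $(\bar X_{i+1},B_{i+1})$. In both cases $\ord_EF=\ord_E\fa_i>0$.

Put $C:=\pi(\Supp F)$. Every curve in a fiber of $\pi$ lies in $\Supp F$, and the fibers are connected. Hence $\Supp F=\pi^{-1}(C)$, and $\pi$ is an isomorphism outside $C$. By Lemma \ref{glue} \eqref{g1},
\[
C\subset\nu^{-1}(\nu(Z_i))=Z_i\cup\iota(Z_i\cap D_{\bar X_i}).
\]
Lemma \ref{centers} \eqref{c2} therefore shows that $C\cap S_i$ has codimension at least two in $S_i$.

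Suppose that $C$ meets $S_i$. Then $F|_{S_{i+1}}$ is a nonzero effective divisor, and it is exceptional over $S_i$. The morphism $S_{i+1}\to S_i$ is crepant by Lemma \ref{centers} \eqref{c3}. It thus extracts at least one crepant divisor, and $\alpha_{i+1}<\alpha_i$.

Suppose that $C$ does not meet $S_i$. Then $\pi$ is an isomorphism over a neighborhood of $S_i$. Thus $\alpha_{i+1}=\alpha_i$, and every divisor counted by $\beta_{i+1}$ is counted by $\beta_i$. The components of $F$ are counted by $\beta_i$ only. Hence $\beta_{i+1}<\beta_i$.
\end{proof}

\subsection{Conclusion}

By Claim \ref{drop}, we have $Z_i=\emptyset$ for $i\gg 0$. Define $X^{\St}:=X_i$ for such $i$. It is semi-terminal, projective over $X$ and crepant over $X^{\Sc}$. So it is a semi-terminal modification of $(X,\Delta)$.

Let $X'\to X$ be regular. We show by induction that $X'_i=X_i\times_XX'$ for all $i$. For $i=0$ this is Theorem \ref{semi} \eqref{s2}. If it holds for $i$, then $\nu(Z'_i)$ is the preimage of $\nu(Z_i)$ by Lemma \ref{basechange}. Regular morphisms preserve reducedness, so $\fa'_i=\fa_i\sO_{X'_i}$. Theorem \ref{semi} \eqref{s2} then gives the assertion for $i+1$. This proves Theorem \ref{main} \eqref{main3}.

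If $(X,\Delta)$ is semi-terminal, then $X^{\St}=X$ by construction. Applying \eqref{main3} to the inclusion of the semi-terminal locus completes the proof of Theorem \ref{main}. \qed

\begin{proposition}\label{surface}
Let $X$ be a demi-normal surface over $\C$, and let $\Delta=0$. Then $X^{\St}$ is semi-smooth, and every semi-smooth modification $Y\to X$ factors through it.
\end{proposition}

\begin{proof}
For surfaces, semi-terminal means semi-smooth \cite[Example 2.5]{Fu}. Both $\bar Y$ and $D_{\bar Y}$ are smooth. Contract successively the $(-1)$-curves over $\bar X$ whose intersection number with the conductor is at most one. We obtain a smooth surface $V$ with a smooth curve $D_V$. The divisor $K_V+D_V$ is positive on all curves contracted in $\bar X$, except for $(-2)$-curves disjoint from $D_V$. Contracting these to Du Val points gives the normalization of $X^{\Sc}$.

The morphism $X^{\St}\to X^{\Sc}$ is an isomorphism away from these points, and it is a crepant resolution over them. Hence $V$ is the normalization of $X^{\St}$. The morphism $\bar Y\to V\to X^{\St}$ descends to $Y$ by Lemma \ref{glue} \eqref{g1}.
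\end{proof}

\subsection{Stacks and analytic spaces}\label{stacks}

We prove Corollary \ref{cor} by the argument used for functorial resolution in \cite{Te1}. Singularities of stacks are defined on smooth charts, and those of analytic spaces on the spectra of their local rings. By Lemma \ref{centers}, which reads them off from one resolution, this agrees with the definition by discrepancies.

Two modifications of a pair admit at most one isomorphism over it. So the isomorphisms in Theorem \ref{main} \eqref{main3} satisfy every cocycle condition. If an algebraic group $G$ acts on $(X,\Delta)$, we apply \eqref{main3} to the action and to the projection $G\times X\to X$, and obtain the lifted action. For an algebraic space or stack, the modifications $X_i$ of the affine smooth charts descend.

Let $X$ be analytic. Let $K\subset X$ be the compact set cut out by a closed polydisc in a local embedding, and put $A_K:=\Gamma(K,\sO_X)$. This is a quotient of an excellent regular ring of finite dimension. Its maximal ideals correspond to the points $x\in K$, and the maps $A_K\to\sO_{X,x}$ are regular; see \cite[Appendix B]{AT}. So $(X,\Delta)$ induces a demi-normal pair on $\Spec A_K$. Analytify its projective modifications over the interior of $K$.

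By \eqref{main3}, the resulting germs over a point $x$ are determined by the pair on $\Spec\sO_{X,x}$. They are therefore independent of $K$, they glue, and they commute with smooth morphisms. Analytification induces regular maps on local rings, and preserves dualizing sheaves and relative ampleness. Hence the glued spaces have the required properties by Lemma \ref{basechange}.

In either setting, only finitely many steps are nontrivial over a quasi-compact or relatively compact open set. Each step carries a globally defined relatively ample $\R$-Cartier class. For the first it is $K_{X_0}+\Delta_{X_0}$, and for the others it is the descent of $-F$. This gives the projectivity. \qed

\subsection{Threefolds in positive characteristic}\label{pos}

We prove Theorem \ref{charp}. Apart from the invertibility of $2$, characteristic zero was used in three places: for resolutions, for the normality of $S$ in Lemma \ref{centers}, and for the existence part of Theorem \ref{exist}.

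All our uses of resolutions are local on the base, and projective log resolutions of quasi-projective threefolds exist by \cite{CP}. For a dlt threefold pair $(Y,B)$ with $p>5$, the sheaves $\sO_Y$ and $\sO_Y(-\lfloor B\rfloor)$ are Cohen--Macaulay \cite[Theorems 3 and 19]{BK}. Thus $S$ in Lemma \ref{centers} is Cohen--Macaulay. It is regular in codimension one, hence normal.

For existence we use the following result \cite{BW,HNT}. Consider a $\Q$-factorial klt threefold pair with real boundary, projective and birational over a quasi-projective variety. Then some relative MMP terminates, and the log canonical divisor of its output is relatively semiample.

Let $(X,B)$ be an affine normal pair, and take a resolution $W$ on which $\fa$ becomes invertible. As in Step 1 of Theorem \ref{exist}, we have $B_W\sim_\R\Theta$ with $(W,\Theta)$ klt. Run a terminating $(K_W+B_W)$-MMP $W\dashrightarrow W'$ over $X$, and let $W'\to X'$ be the morphism to the ample model.

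Write $-F_{W'}\sim_{\Q,X'}G\geq 0$. For small $\epsilon>0$, let $Y$ be the log canonical model of the klt pair $(W',\Theta_{W'}+\epsilon G)$ over $X'$. Then $-F_Y$ is $\Q$-Cartier and ample over $X'$. Moreover, $K_Y+B_Y$ is the pull-back of $K_{X'}+B_{X'}$, which is ample over $X$. This gives (c). For $E$ exceptional over $Y$, we have
\[
a(E,Y,B_Y)=a(E,W',B_{W'})\geq a(E,W,B_W)\geq 0,
\]
which gives (a). If the left side is zero, then $W\dashrightarrow W'$ is an isomorphism at the generic point of the center of $E$ \cite[Lemma 3.38]{KM}. Since $Y$ is the ample model of $-F_{W'}$ over $X'$, we get
\[
\ord_E\fa=\ord_EF_{W'}\leq\ord_EF_Y\leq\ord_E\fa.
\]
This gives (b). The rest of the proof of Theorem \ref{main} applies unchanged. \qed

\section{$\Q$-factoriality and minimality}\label{limits}

In this section we work with varieties over $\C$. We shall use the following observation.
\begin{itemize}
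\item[$(*)$] Let $(Y',B_{Y'})\to(Y,B)$ be a crepant projective modification of canonical pairs. If $S=\lfloor B\rfloor$ is $\Q$-factorial and terminal, then $S_{Y'}\to S$ is an isomorphism.
\end{itemize}
Indeed, $S_{Y'}\to S$ is crepant by Lemma \ref{centers} \eqref{c3}. It is therefore small, and a $\Q$-factorial variety has no nontrivial small projective modification.

\begin{proof}[Proof of Theorem \ref{qfact} \eqref{qfact1}]
We may replace $X$ by $X^{\St}$, and afterwards by any crepant projective semi-terminal modification. Thus $(X,\Delta)$ is semi-terminal, and $S:=\lfloor B_{\bar X}\rfloor$ is terminal.

\emph{Step 1.} We reduce to the case where $S$ is $\Q$-factorial. If $\dim X\leq 3$, then $S$ is smooth. Otherwise, the assumption implies that $\iota$ preserves no component of $D_{\bar X}$. By Lemma \ref{glue} \eqref{g1}, each component of $S$ then maps isomorphically onto a connected component of $\nu(S)$.

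Take a small projective $\Q$-factorialization of $\nu(S)$ \cite[Corollary 1.4.3]{BCHM}. It is the blow-up of an ideal; let $\fa\subset\sO_X$ be the preimage of this ideal. The blow-up $T$ of $\fa\sO_S$ is a small $\Q$-factorialization of $S$, and it satisfies Definition \ref{acan} for $(S,0)$. By Proposition \ref{restrict}, the strict transform of $S$ on the normalization of $X[\fa]$ is $T$. By $(*)$, the same holds for $X[\fa]^{\St}$. We replace $X$ by the latter.

\emph{Step 2.} Take a small projective $\Q$-factorialization $V\to\bar X$ of the plt pair $(\bar X,B_{\bar X})$ \cite[Corollary 1.37]{Ko}. It is an isomorphism over the smooth locus, and $S_V\simeq S$ by $(*)$. We could glue $V$, but we make one more blow-up to ensure projectivity.

Choose a general very ample divisor $H$ on $V$ such that $H-S_V$ is ample. By Bertini's theorem $H\cap S_V$ is normal, so its components are disjoint. Choose $r>0$ with $rS_V$ Cartier. Let $p\colon\bar Y\to V$ be the normalized blow-up of $\sO_V(-rH)+\sO_V(-rS_V)$, and write the inverse image of this ideal as $\sO_{\bar Y}(-rE)$.

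The fibers of $p$ have dimension at most one, so every exceptional divisor dominates a component of $H\cap S_V$. At the generic point of such a component, $p$ is the ordinary blow-up of a transversal intersection in a smooth variety. Thus $p$ is crepant, and $E$ is reduced with one component over each component of $H\cap S_V$. The components of $E$ are disjoint and their sum is $\Q$-Cartier, so each is $\Q$-Cartier. Hence $\bar Y$ is $\Q$-factorial.

Every crepant divisor of $(\bar Y,B_{\bar Y})$ has as its center on $\bar X$ a prime divisor of $S$. Over the generic point of this center, $\bar Y$ and $\Supp B_{\bar Y}$ are regular. Lemma \ref{centers} \eqref{c1} shows that $Z(\bar Y,B_{\bar Y})=\emptyset$.

The strict transforms $H_{\bar Y}=p^*H-E$ and $S_{\bar Y}=p^*S_V-E$ are disjoint. By $(*)$ we have $S_{\bar Y}\simeq S$. So $S_{\bar Y}$ contains no curve contracted in $\bar X$, and it is nef over $\bar X$. It is also $p$-ample. For $0<\delta\ll 1$, the expression
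\[
H_{\bar Y}=\bigl(p^*(H-S_V)+\delta S_{\bar Y}\bigr)+(1-\delta)S_{\bar Y}
\]
therefore shows that $H_{\bar Y}$ is ample over $\bar X$. By Lemma \ref{glue}, the variety $\bar Y$ is the normalization of a crepant semi-terminal modification $Y\to X$. The divisor $H_{\bar Y}$ misses the conductor, so it descends to $Y$. Hence $Y\to X$ is projective.
\end{proof}

For the remaining statements, recall that a threefold ordinary double point has exactly three small modifications: the identity and its two small resolutions.

\begin{proof}[Proof of Theorem \ref{qfact} \eqref{qfact2}]
Call the hypersurface $X$, and put $v:=x_0/x_1$. Then
\[
\bar X=T\times\A^1_{x_1}\times\A^{n-4},\qquad T:=(v^2=x_2^2+x_3x_4).
\]
The conductor is $D=(x_1=0)$, and $\iota$ changes the sign of $v$. Using a small resolution of $T$ in Lemma \ref{centers}, we see that $X$ is semi-terminal. We have $\dv_{\bar X}(x_3)=\Pi^++\Pi^-$, where $\Pi^\pm:=(x_3=0,\ v=\pm x_2)$. The corresponding planes in $T$ have opposite nonzero classes and are exchanged by $\iota$. Hence $\iota$ exchanges the two small resolutions of $T$.

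Let $Y\to X$ be a semi-terminal modification. It is crepant by the negativity lemma. So $D_{\bar Y}\to D$ is crepant and $\iota$-equivariant, and it is small because $D$ is terminal. Let $G$ be the part of $\dv_{\bar Y}(x_3)$ that maps into $\Pi^+$. Over the complement of $\Pi^-$, it equals $\dv(x_3)$.

Suppose that $G$ is $\Q$-Cartier. By smallness, $G|_{D_{\bar Y}}$ is the strict transform of $\Pi^+\cap D$. Restrict to a general fiber over $\A^{n-4}$. We obtain an $\iota$-equivariant small modification of $T$ on which the strict transform of the plane $(x_3=0,\ v=x_2)$ is $\Q$-Cartier. Equivariance forces this modification to be $T$ itself. But the plane is not $\Q$-Cartier on $T$. Therefore $\bar Y$ is not $\Q$-factorial.
\end{proof}

\begin{example}\label{nomin}
Let $V:=(xy=zw)\subset\A^4$, and let $S_m:=(w=z^m)\subset V$ for $m=1,2$. The surface $S_m$ has an $A_m$ singularity. Let
\[
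X^{(m)}:=\bigl(xy=zw,\ s(s-w+z^m)=0\bigr)\subset\A^5,
\]
the union of two copies of $V$ along $S_m$. It is semi-terminal away from the origin. Suppose that $V'\to V$ is projective and crepant for $(V,S_m)$, and that $V'$ and the strict transform of $S_m$ are smooth. Gluing two copies of $V'$ then gives a projective semi-terminal modification of $X^{(m)}$.

Let $V^+$ and $V^-$ be the blow-ups of the ideals $(x,z)$ and $(y,z)$. These are the two small resolutions, and $x\leftrightarrow y$ exchanges them. On the chart of $V^+$ with coordinates $x'=x/z$, $y$, $z$, the strict transform of $S_m$ is $(x'y=z^m)$. On the other chart it is smooth.
\begin{enumerate}
\item Let $m=2$. We may take for $V'$ the blow-up of $V$ at the origin, or the blow-up of $V^+$ or of $V^-$ at the singular point of the strict transform of $S_2$. Each is an isomorphism away from the origin and has exactly one exceptional divisor. The orders of $(x,y,z,w)$ along these divisors are
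\[
(1,1,1,1),\qquad(2,1,1,2),\qquad(1,2,1,2).
\]
So the three resulting modifications of $X^{(2)}$ have pairwise disjoint sets of exceptional divisors. No semi-terminal modification of $X^{(2)}$ is small, since the strict transform of $S_2$ is singular on $V$, $V^+$ and $V^-$. Hence there is no smallest set of exceptional divisors.
\item Let $m=1$. Taking $V'=V^+$ gives a small semi-terminal modification of $X^{(1)}$. The only small modification that is equivariant for $x\leftrightarrow y$ is the identity, and $X^{(1)}$ is not semi-terminal because $S_1$ is singular. Hence every functorial semi-terminal modification of $X^{(1)}$ extracts a divisor.
\end{enumerate}
\end{example}

\end{document}
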